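# A short proof of the Aguiar–Sottile structure theorem for the Hopf algebra of permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguiar and Sottile determined the coproduct, product and antipode of the Malvenuto–Reutenauer Hopf algebra in its monomial basis. They deduced that it is cofree and is a crossed product over the quasi-symmetric functions. We prove all these results from the definition of the weak order. The main simplification concerns the hardest of them, the cancellation-free antipode formula, which becomes a telescoping sum. We use no lattice property of the weak order, no Möbius function and no structure theorem for Hopf algebras.

## 1. The theorem

### Notation

Permutations are written as words, and $\mathfrak S_0=\{\varnothing\}$. For $w\in\mathfrak S_n$ and $B\subseteq[n]$, the *pattern* $w|B\in\mathfrak S_{|B|}$ is the standardization of the subword of $w$ in the positions $B$.

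An *inversion* of $w$ is a pair $i<j$ with $w_i>w_j$. In the *weak order*, $u\le w$ means that every inversion of $u$ is an inversion of $w$. This is equivalent to $\ell(w)=\ell(wu^{-1})+\ell(u)$, since $\ell(wu^{-1})$ counts the pairs that are inversions of exactly one of $u$ and $w$.

For $x\in\mathfrak S_p$ and $y\in\mathfrak S_q$, put
$$x\times y=(x_1,\dots,x_p,\,y_1+p,\dots,y_q+p),\qquad x\ominus y=(x_1+q,\dots,x_p+q,\,y_1,\dots,y_q).$$
If $w=x\ominus y$ with $p,q>0$, then $p$ is a *global descent* of $w$. Cutting at all global descents gives the unique factorization $w=a_1\ominus\dots\ominus a_k$ into nonempty permutations without global descents. We call these the *factors* of $w$. The empty permutation has no factors.

A set $T\subseteq[n-1]$ cuts $[n]$ into consecutive intervals $I_1,\dots,I_k$. Put
$$v_T=(v|I_1)\times\dots\times(v|I_k),\qquad Z(T)=\mathrm{id}_{|I_1|}\ominus\dots\ominus\mathrm{id}_{|I_k|}.$$
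The permutations $Z(T)$, including $\varnothing$, are called *closed*.

The Malvenuto–Reutenauer algebra $H$ has a $\mathbb Q$-basis $(F_u)$ indexed by all permutations, with
$$F_uF_v=\sum_{\substack{\zeta\in\mathfrak S_{p+q}\\ \operatorname{Des}\zeta\subseteq\{p\}}}F_{(u\times v)\zeta^{-1}},\qquad \Delta F_w=\sum_{i=0}^nF_{w|[1,i]}\otimes F_{w|[i+1,n]}$$
for $u\in\mathfrak S_p$, $v\in\mathfrak S_q$ and $w\in\mathfrak S_n$. Here $\operatorname{Des}$ denotes the descent set. The *monomial basis* $(M_w)$ is defined by the unitriangular relations
$$F_u=\sum_{w\ge u}M_w.$$

Write $m_T\in\mathrm{QSym}$ for the monomial quasi-symmetric function of the composition $(|I_1|,\dots,|I_k|)$. Its coproduct deconcatenates that composition. The *descent map* $D:H\to\mathrm{QSym}$ is given by $D(F_u)=\sum_{T\supseteq\operatorname{Des}u}m_T$.

As in [1], we start from the facts that $H$ and $\mathrm{QSym}$ are graded connected Hopf algebras and that $D$ is a Hopf morphism [3]. We write $S$ for the antipode and $\varepsilon$ for the counit.

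### Statement

The following collects Theorems 2.1–2.4, 3.1 and 3.4, Corollary 3.2, and Section 3.3 of [1].

**Theorem (Aguiar–Sottile).**

**A. Coproduct.** $\Delta M_w=\sum_{w=x\ominus y}M_x\otimes M_y$.

**B. Cofreeness.** Giving $M_w$ degree equal to the number of factors of $w$ makes $H$ a cofree graded coalgebra. The $M_w$ with at most $k$ factors form a basis of the $k$-th level of the coradical filtration. Those with exactly one factor form a basis of the primitive elements.

**C. Product.** For $u\in\mathfrak S_p$ and $v\in\mathfrak S_q$, the coefficient of $M_w$ in $M_uM_v$ is the number of $\zeta$ with $\operatorname{Des}\zeta\subseteq\{p\}$ such that
$$(u,v)=\max\{(u',v')\in\mathfrak S_p\times\mathfrak S_q:\ (u'\times v')\zeta^{-1}\le w\}.$$

**D. Antipode in the monomial basis.** Let $v\in\mathfrak S_n$, $n\ge1$, have global descent set $T$. Then
$$S(M_v)=(-1)^{|T|+1}\sum_w\kappa(v,w)M_w,$$
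where $\kappa(v,w)$ counts the $\zeta\in\mathfrak S_n$ with $\operatorname{Des}\zeta\subseteq T$ such that

- (i) $v_T\zeta^{-1}\le w$;
- (ii) if $v\le v'$ and $v'_T\zeta^{-1}\le w$, then $v'=v$;
- (iii) if $\operatorname{Des}\zeta\subseteq R\subseteq T$ and $v_R\zeta^{-1}\le w$, then $R=T$.

**E. Antipode in the fundamental basis.** For $v,w\in\mathfrak S_n$, $n\ge1$, the coefficient of $F_w$ in $S(F_v)$ is the sum of $(-1)^{|T|+1}$ over all $T\subseteq[n-1]$ with $\operatorname{Des}(w^{-1}v_T)\subseteq T$.

**F. Descent map.** We have $D(M_{Z(T)})=m_T$, and $D(M_w)=0$ if $w$ is not closed. The map $\gamma:m_T\mapsto M_{Z(T)}$ is a coalgebra morphism with $D\gamma=\mathrm{id}$.

**G. Crossed product.** The Hopf kernel $A=\{f\in H:(\mathrm{id}\otimes D)\Delta f=f\otimes1\}$ has as a basis the $M_w$ for which $w$ does not end in $12\cdots r$ for any $r\ge1$. In particular, $\dim A_n=n!-\sum_{j=0}^{n-1}j!$. Moreover $H\cong A\#_\sigma\mathrm{QSym}$, with cocycle
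$$\sigma(h,l)=\sum\gamma(h_1)\gamma(l_1)\,S\gamma(h_2l_2).$$

The cosets $(\mathfrak S_p\times\mathfrak S_q)\zeta^{-1}$ in C are the vertex sets of the facets of type $(p,q)$ of the permutahedron. Thus C is also the facet count of [1].

## 2. Earlier proofs and what is new

The original proofs are in [2]. Bergeron, González D'León, Li, Pang and Vargas [4] axiomatized that method and extended A, C and D to other Hopf algebras.

Some parts already have short proofs. Cofreeness goes back, in dual form, to Poirier and Reutenauer [5]. Malvenuto and Reutenauer [6] give a short proof of A; see also the multiplicative bases of [7] and the general framework of [8]. The reading of weak order intervals as sets of linear extensions is due to Björner and Wachs [9]. Building on [10], Foissy [11] used it to identify $H$ with a Hopf algebra of plane posets. Our rules (2) and (4) are a dual form of that identification. We reprove them in a few lines and claim no new idea for them, or for the short deductions of A, B, C, E and F.

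Part D is the one whose proof has remained long. The simplest proof I know is that of [2, Theorem 5.5], which [4] abstracts. It has four stages:

1. Expand $S(M_v)$ by Takeuchi's formula, which gives $2^{k-1}$ terms when $v$ has $k$ factors.
2. Compute iterated products and coproducts in the monomial basis.
3. Regroup the terms, using that the weak order is a lattice and that the embeddings onto parabolic cosets preserve joins.
4. Cancel terms by Möbius inversion on a Boolean lattice.

**The main contribution here is a proof of D that needs none of these stages.** We show that conditions (i)–(iii) describe certain ordered set partitions in which no two *adjacent* blocks are linked. The element $M_v$ counts the same partitions with *all* adjacent blocks linked. The defining equation of the antipode then telescopes.

For G, we also replace the appeal in [1] to the Blattner–Cohen–Montgomery theorem [12] by a short triangularity argument.

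The telescoping device is classical. It underlies the identity $\sum_j(-1)^je_jh_{k-j}=0$ and the Carlitz–Scoville–Vaughan theorem [13]. Antipodes of other Hopf structures have been verified from the defining equation, for instance in [14, 15]. To my knowledge, this argument has not been given for D.

## 3. Two rules, and parts A–C

Regard $f\in H$ as a function on permutations: let $f(w)$ be the coefficient of $M_w$ in $f$. Thus $M_v$ is the indicator function of $\{v\}$, and $F_u$ is that of $\{w:u\le w\}$. Likewise, let $(\Delta f)(x,y)$ be the coefficient of $M_x\otimes M_y$ in $\Delta f$.

Write $i\prec_w j$ if $i<j$ and $w_i<w_j$. The definition of the weak order, in contrapositive form, is
$$u\le w\iff u_i<u_j\ \text{ whenever }\ i\prec_w j.\tag{1}$$

### The coproduct rule

Let $x\in\mathfrak S_p$ and $y\in\mathfrak S_{n-p}$. In $x\ominus y$, no relation $\prec$ joins the first $p$ positions to the others. So by (1), $u\le x\ominus y$ if and only if $u|[1,p]\le x$ and $u|[p+1,n]\le y$. This says that
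$$(\Delta f)(x,y)=f(x\ominus y)\tag{2}$$
for $f=F_u$, and hence for all $f$ by linearity.

**Proof of A.** Take $f=M_w$ in (2). ∎

**Proof of B.** Let $V$ be spanned by the $M_a$ with exactly one factor. By unique factorization,
$$M_{a_1\ominus\dots\ominus a_k}\longmapsto M_{a_1}\otimes\dots\otimes M_{a_k}$$
is a linear isomorphism $H\to\bigoplus_kV^{\otimes k}$. By A it carries $\Delta$ to deconcatenation. So $H$ is the cofree graded coalgebra on $V$.

The $k$-th level of the coradical filtration consists of those $f$ whose iterated coproduct has no term $M_{x_0}\otimes\dots\otimes M_{x_k}$ with all $x_i$ nonempty. By (2), the coefficient of this term is $f(x_0\ominus\dots\ominus x_k)$. So the condition is that $f$ vanish on permutations with more than $k$ factors. The primitive elements are the $f$ in the first level with $f(\varnothing)=0$. ∎

### The product rule

A *layering* of $w\in\mathfrak S_n$ is an ordered partition $(B_1,\dots,B_k)$ of $[n]$, with empty blocks allowed, such that
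$$i\in B_r,\quad j\in B_s,\quad i\prec_w j\quad\Longrightarrow\quad r\le s.$$

Cut $[n]$ into consecutive intervals $I_1,\dots,I_k$. Setting $B_r=\zeta(I_r)$ identifies the permutations $\zeta$ that increase on each $I_r$ with the ordered partitions of $[n]$ that have $|B_r|=|I_r|$. For $a_r\in\mathfrak S_{|I_r|}$, the permutation $(a_1\times\dots\times a_k)\zeta^{-1}$ places the values $I_r$ in the positions $B_r$, with pattern $a_r$. Apply (1) first to pairs in different blocks and then to pairs in the same block. This gives
$$(a_1\times\dots\times a_k)\zeta^{-1}\le w\iff\begin{cases}(B_1,\dots,B_k)\text{ is a layering of }w,\text{ and}\\ a_r\le w|B_r\text{ for every }r.\end{cases}\tag{3}$$
Take $k=2$ and sum over $\zeta$. We obtain
$$(fg)(w)=\sum_{(B,C)\text{ a layering of }w}f(w|B)\,g(w|C)\tag{4}$$
for $f=F_u$ and $g=F_v$, and hence for all $f$ and $g$.

**Proof of C.** By (3), the set in C is empty unless $(B_1,B_2)$ is a layering of $w$. In that case its maximum is $(w|B_1,w|B_2)$. So C is (4) with $f=M_u$ and $g=M_v$. ∎

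## 4. The antipode

Let $v$ have factors $a_1,\dots,a_k$. A *$v$-layering* of $w$ is a layering $(B_1,\dots,B_k)$ of $w$ with $w|B_r=a_r$ for all $r$. Call $r\in[k-1]$ a *link* of it if
$$i<j\ \text{ and }\ w_i>w_j\qquad\text{for all }i\in B_r,\ j\in B_{r+1}.$$

**Proposition.** Let $K_v(w)$ be the number of $v$-layerings of $w$ without links, and put $K_v=\sum_wK_v(w)M_w$. Then $S(M_v)=(-1)^kK_v$.

*Proof.* If every $r\in[k-1]$ is a link, then the blocks are consecutive intervals and $w=a_1\ominus\dots\ominus a_k=v$. Conversely, for $w=v$ these intervals form a $v$-layering with all links. Hence *$M_v(w)$ counts the $v$-layerings of $w$ with all links.*

Fix $w$ and let $k\ge1$. For $1\le j\le k$, let $N_j$ count the $v$-layerings of $w$ whose set of links is exactly $\{r:j\le r<k\}$. Put $N_0=N_{k+1}=0$.

A layering $(B_1,\dots,B_k)$ of $w$ is the same thing as a layering $(B,C)$ of $w$, together with a layering of $w|B$ into $j$ blocks and a layering of $w|C$ into $k-j$ blocks. So by (4), the value at $w$ of
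$$K_{a_1\ominus\dots\ominus a_j}\,M_{a_{j+1}\ominus\dots\ominus a_k}$$
counts the $v$-layerings in which no $r<j$ is a link and every $r>j$ is a link. For $0<j<k$, the index $j$ may or may not be a link, so this number is $N_j+N_{j+1}$. The same expression holds for $j=0$ and $j=k$. Therefore
$$\sum_{j=0}^k(-1)^j\bigl(K_{a_1\ominus\dots\ominus a_j}\,M_{a_{j+1}\ominus\dots\ominus a_k}\bigr)(w)=\sum_{j=0}^k(-1)^j(N_j+N_{j+1})=0.$$
Also $K_\varnothing=1$. By A, the linear map $M_v\mapsto(-1)^kK_v$ is thus a left convolution inverse of the identity. Hence it equals $S$. ∎

For example, let $v=3412=12\ominus12$. The $v$-layerings of $1324$ are $(\{1,2\},\{3,4\})$ and $(\{1,3\},\{2,4\})$, and neither has a link. Those of $3412$ are $(\{1,2\},\{3,4\})$, which has a link, and $(\{3,4\},\{1,2\})$, which has none. So $M_{1324}$ and $M_{3412}$ have coefficients $2$ and $1$ in $S(M_{3412})$, as in [1].

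The Proposition is already a cancellation-free formula. It remains to match it with the original wording.

**Proof of D.** Let $T=\{t_1<\dots<t_{k-1}\}$ be the global descent set of $v$, so that $v_T=a_1\times\dots\times a_k$. Identify $\zeta$ with $(B_1,\dots,B_k)$ as in (3). We show that $\kappa(v,w)=K_v(w)$.

*Conditions (i) and (ii) say that $\zeta$ is a $v$-layering of $w$.* By (3), condition (i) says that $\zeta$ is a layering with $a_r\le w|B_r$ for all $r$. Any $v'\ge v$ keeps all inversions between different intervals $I_r$. So the permutations $v'\ge v$ are exactly the $a'_1\ominus\dots\ominus a'_k$ with $a'_r\ge a_r$. Given (i), a second use of (3) shows that (ii) is equivalent to $a_r=w|B_r$ for all $r$.

*For a $v$-layering, (iii) fails exactly when there is a link.* Suppose $r$ is a link, and put $R=T\setminus\{t_r\}$. Since $B_r$ lies to the left of $B_{r+1}$, we have $\operatorname{Des}\zeta\subseteq R$. Merging these two blocks gives a layering whose merged block has pattern $a_r\ominus a_{r+1}=v|(I_r\cup I_{r+1})$. By (3), $v_R\zeta^{-1}\le w$, so (iii) fails.

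Conversely, suppose $R$ violates (iii), and choose $t_r\in T\setminus R$. On $I_r\cup I_{r+1}$, the permutation $\zeta$ increases and $v_R$ has pattern $a_r\ominus a_{r+1}$. So every pair $(i,j)$ with $i\in B_r$ and $j\in B_{r+1}$ is an inversion of $v_R\zeta^{-1}$, and hence of $w$. Thus $r$ is a link. ∎

**Proof of E** (as in [2]). Let $\pi$ be the projection of $H$ onto its part of positive degree. The identity map is the convolution unit plus $\pi$, so $S=\sum_{k\ge0}(-\pi)^{*k}$, a finite sum in each degree. This is Takeuchi's formula. It gives
$$S(F_v)=\sum_{T\subseteq[n-1]}(-1)^{|T|+1}F_{v|I_1}\cdots F_{v|I_{|T|+1}}=\sum_{T\subseteq[n-1]}(-1)^{|T|+1}\sum_{\operatorname{Des}\zeta\subseteq T}F_{v_T\zeta^{-1}}.$$
Finally, $v_T\zeta^{-1}=w$ if and only if $\zeta=w^{-1}v_T$. ∎

## 5. The descent map and the crossed product

**Proof of F.** By (1), $u\le Z(T)$ if and only if $u$ increases on each interval cut out by $T$, that is, $\operatorname{Des}u\subseteq T$. So for $f=F_u$, and hence for all $f$,
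$$\text{the coefficient of }m_T\text{ in }D(f)\text{ is }f(Z(T)).\tag{5}$$
Taking $f=M_w$ gives the formula for $D(M_w)$, and hence $D\gamma=\mathrm{id}$. By A, the coproduct of $M_{Z(T)}$ deconcatenates the composition of $T$. So $\gamma$ is a coalgebra morphism. ∎

**Proof of G.** Call $w$ *reduced* if it is not of the form $x\ominus z$ with $z$ closed and nonempty. Equivalently, $w$ does not end in $12\cdots r$ for any $r\ge1$.

*The kernel.* The map $\rho=(\mathrm{id}\otimes D)\Delta$ is an algebra morphism, so $A$ is a subalgebra. By (2) and (5), the coefficient of $M_x\otimes m_T$ in $\rho(f)$ is $f(x\ominus Z(T))$. Hence $f\in A$ if and only if $f$ is supported on reduced permutations.

Exactly $(n-r)!$ permutations in $\mathfrak S_n$ end in $12\cdots r$, and these sets are disjoint for $r=1,\dots,n$. This gives $\dim A_n$.

*The map $a\otimes h\mapsto a\gamma(h)$ is a bijection $A\otimes\mathrm{QSym}\to H$.* Every permutation is uniquely $x\ominus z$ with $x$ reduced and $z$ closed: here $z$ is the longest final run of factors that are identity permutations. Call $z$ the *tail*. By triangularity, it suffices to show that for such $x$ and $z$,
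$$M_xM_z=M_{x\ominus z}+(\text{a combination of }M_w\text{ with tail shorter than }z).$$

We use (4). Let $(B,C)$ be a layering of $w$ with $w|B=x$ and $w|C=z$, and let $Y$ be the set of positions of the tail of $w$. Then
$$x=\bigl(w|(B\setminus Y)\bigr)\ominus\bigl(w|(B\cap Y)\bigr).$$
Every pattern in a closed permutation is closed, and $x$ is reduced. So $B\cap Y$ is empty, that is, $Y\subseteq C$. Equality occurs exactly when $w=x\ominus z$ and $(B,C)$ is the cut between $x$ and $z$. This proves the claim.

*The multiplication.* This last step is the standard computation from [12]. We omit summation signs in Sweedler's notation. For $b\in A$ and $h\in\mathrm{QSym}$, put $h\cdot b=\gamma(h_1)\,b\,S\gamma(h_2)$. By F,
$$\rho(\gamma h)=\gamma(h_1)\otimes h_2,\qquad\rho(S\gamma h)=S\gamma(h_2)\otimes S(h_1).$$
Therefore
$$\rho(h\cdot b)=\gamma(h_1)\,b\,S\gamma(h_4)\otimes h_2S(h_3)=(h\cdot b)\otimes1,$$
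$$\rho(\sigma(h,l))=\gamma(h_1)\gamma(l_1)\,S\gamma(h_4l_4)\otimes h_2l_2S(h_3l_3)=\sigma(h,l)\otimes1.$$
So $h\cdot b$ and $\sigma(h,l)$ lie in $A$. Using $S\gamma(h_1)\,\gamma(h_2)=\varepsilon(h)1$, we get $h\cdot(ab)=(h_1\cdot a)(h_2\cdot b)$ and
$$a\gamma(h)\;b\gamma(l)=a\,(h_1\cdot b)\,\sigma(h_2,l_1)\;\gamma(h_3l_2)\qquad(a,b\in A).$$
This is the defining multiplication of $A\#_\sigma\mathrm{QSym}$. The cocycle and twisted module identities express its associativity, which it inherits from $H$. Finally, $\sigma$ is convolution invertible because $\sigma(1,1)=1$ and $\mathrm{QSym}$ is graded connected. ∎
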